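\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\FPCH}{\mathsf{FP}^{\mathsf{CH}}}
\newcommand{\HN}{\mathsf{HN}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof that Hilbert's Nullstellensatz\\ is in the Counting Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andrews, Garg, and Schost that the solvability of a polynomial system over the algebraic closure can be decided in the counting hierarchy. The proof covers the rationals, number fields, finite fields, and rational function fields over them. We show that solvability can be read off from the leading terms of one determinant. In positive characteristic, Frobenius iteration expresses this determinant as a truncated product of exponentially many polynomials with small circuits. Characteristic zero follows by reduction modulo primes. The same method also counts solutions.
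\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Whether a list of polynomial equations has a common solution is one of the first questions of algebra. Over an algebraically closed field, a negative answer always has a certificate: by Hilbert's Nullstellensatz, $f_1,\dots,f_m$ have no common zero precisely when
\[
  w_1f_1+\dots+w_mf_m=1
\]
for some polynomials $w_j$. The decision problem takes its name, $\HN$, from this theorem. Hermann \cite{Her26} gave a doubly exponential bound on the degrees of the $w_j$, and Brownawell \cite{Bro87} and Koll\'ar \cite{Kol88} gave singly exponential ones. Combined with parallel linear algebra, these put $\HN$ in $\mathsf{PSPACE}$. The problem is $\mathsf{NP}$-hard. Over $\Q$, Koiran \cite{Koi96} placed it in $\mathsf{AM}$ under the Generalized Riemann Hypothesis (see \cite{AGOS26} for a recent claim that removes the hypothesis).

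Andrews, Garg, and Schost \cite{AGS26} proved that $\HN$ lies in the counting hierarchy $\CH$, unconditionally and in every characteristic. They reduce $\HN$ to multivariate resultants by random linear sections and the perturbation method of Canny and Ierardi \cite{Can90,Ier89}. They then build uniform constant-depth circuits for the resultant from the Poisson formula and an explicit implicit function theorem. Finally, they simulate these circuits using the threshold circuits for integer arithmetic of Hesse, Allender, and Barrington \cite{HAB02}. Their construction underlies several later results \cite{Bur26,BSTW26,AHPS26,AGOS26}.

More recently, Meiburg \cite{Mei26} and OpenAI \cite{OAI26} placed the existential theory of the reals in $\CH$, which implies the result over $\Q$. Meiburg's paper, which also treats complex feasibility, gives two ways to compute norms in a finite algebra. The first obtains traces from a residue formula and recovers the norm by a formal exponential, again using \cite{HAB02}. The second follows the branches of a homotopy by Newton iteration over finite rings, multiplies over the branches, and extracts coefficients by a Fourier sum.

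\subsection{Our results}

We give a simpler proof of the main theorem of \cite{AGS26}.

\begin{theorem}[see Section~\ref{sec:decide}]\label{thm:main}
Let $\F$ be $\Q$, a number field, a finite field, or a field of rational functions in $y_1,\dots,y_k$ over one of these. Given $f_1,\dots,f_m\in\F[x_1,\dots,x_n]$, one can decide in $\CH$ whether they have a common zero in $\overline{\F}^{\,n}$.
\end{theorem}

The field may be part of the input, and the polynomials may be dense, sparse, or given by division-free circuits. We do not try to optimize the level of the hierarchy.

The proof uses no resultant theory, residues, Jacobians, threshold circuits, or random choices, and it does not distinguish cases by the dimension of the solution set. Its outside ingredients are textbook facts: the Nullstellensatz, Noether normalization, the product formula for a norm, and Chebyshev's bound on the number of primes.

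With one further argument, which Theorem~\ref{thm:main} does not need, we also recover the counting theorem of \cite{AGS26}.

\begin{theorem}[see Section~\ref{sec:count}]\label{thm:count}
Over the same fields, one can compute the number of common zeros in $\overline{\F}^{\,n}$, or report that it is infinite, in $\FPCH$.
\end{theorem}

\subsection{Proof overview}

\subsubsection{One determinant}

Take any monic univariate polynomial $h$ whose degree exceeds those of the $f_j$. With indeterminates $a_{ij}$ and $b_i$, put $\ell_i=b_i+\sum_j a_{ij}f_j(x)$ for $0\le i\le n$. The square system
\[
  h(x_1)=\ell_1(x),\quad\dots,\quad h(x_n)=\ell_n(x)
\]
has finitely many solutions, whatever the $f_j$ are. The product of $\ell_0$ over these solutions is a determinant $N(a,b)$. We show that
\begin{center}
\emph{the $f_j$ have a common zero if and only if the terms of $N$ of highest degree in $a$ involve $b$.}
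\end{center}
One direction is a substitution. For the other, we borrow the idea of Jelonek's proof of the effective Nullstellensatz \cite{Jel05}: if there is no common zero, then a new variable $t$ is a polynomial in $x$ and the $tf_j$, so a general projection yields a monic equation for $t$. Perturbing by high powers of the variables goes back to \cite{Can90,Ier89}. Balaji, Shirmohammadi, Tavenas, and Worrell \cite{BSTW26} use a related test, on the valuations of the coefficients of a resultant, for approximate satisfiability.

\subsubsection{Solving the square system by Frobenius iteration}

In characteristic $p$, we replace $f_j$ by $f_j^p$ and choose $h=X^q-X$ for a large power $q$ of $p$. The square system becomes the fixed-point equation
\[
  x_i=x_i^q-b_i-\sum_j a_{ij}f_j(x)^p \qquad (1\le i\le n).
\]
At $a=b=0$, its solutions are the points of $\F_q^n$. The unknowns occur on the right only through $p$-th powers, so each application of the right-hand side at least doubles the precision of an approximate power series solution. This is the classical way to solve an Artin--Schreier equation. Polynomially many steps give enough precision to determine $N$.

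The use of truncated power series roots is due in this context to \cite{AGS26}. The scheme of iterating, multiplying, and taking a Fourier sum appears in \cite{Mei26}, with Newton's method as the iteration. What we add are the criterion above and the observation that it leaves enough freedom for plain substitution to replace Newton's method.

\subsubsection{From finite fields to characteristic zero}

In a finite field, discrete logarithms turn a long product into a long sum, as in \cite{BCH86}, and a long sum is a count. This puts the coefficients of $N$ in $\FPCH$. For integer inputs we reduce modulo primes, following Koiran \cite{Koi96}. Our criterion shows directly that few primes change the answer, since each of them must divide one particular coefficient of $N$.

\subsection{Organization}

Section~\ref{sec:prelim} fixes conventions and recalls standard facts. Section~\ref{sec:criterion} proves the criterion, and Section~\ref{sec:frobenius} proves the product formula. Section~\ref{sec:decide} combines them to prove Theorem~\ref{thm:main}. Section~\ref{sec:count} treats counting.

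\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}\label{sec:conventions}

A number field or finite field is specified by the minimal polynomial $g$ of a generator $\theta$ over the prime field. Rational functions are given as quotients of polynomials. We first clear denominators. We then replace $\theta$ by a new unknown $z$ and add the equation $g(z)=0$. The roots of $g$ are distinct and conjugate over $\Q(y)$ or $\F_p(y)$, so this multiplies the number of solutions by $\deg g$.

We may therefore assume that $f_1,\dots,f_m\in R[x_1,\dots,x_n]$, with $m,n\ge1$ and
\[
  R=\Z[y_1,\dots,y_k]\quad\text{or}\quad R=\F_p[y_1,\dots,y_k]\qquad(k\ge0).
\]
We may also assume that the $f_j$ are given by circuits with binary gates $+,-,\times$ and constants $0,1$. Let $s$ be the length of this input, including $p$ in binary. We call a quantity \emph{exponential} if it is at most $2^{\mathrm{poly}(s)}$.

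For an integer polynomial, $\|\cdot\|$ denotes the sum of the absolute values of its coefficients. By induction on the gates, $f_j$ has total degree at most $2^s$ in $(x,y)$, and $\|f_j\|\le2^{2^s}$ in the integer case. We write $K$ for the algebraic closure of the fraction field of $R$, and $V\subseteq K^n$ for the set of common zeros of the $f_j$.

\subsection{Norms and Noether normalization}

Let $S$ be a domain, and let $P_1,\dots,P_n\in S[x]$ be such that $P_i-x_i^D$ has degree less than $D$. The monomials $x^\alpha$ with $0\le\alpha_i<D$ span $S[x]/(P_1,\dots,P_n)$, by repeated rewriting of $x_i^D$. They form a basis, because polynomials with pairwise coprime leading monomials are a Gr\"obner basis \cite[Chapter~2]{CLO15}. The \emph{norm} $\Nm(G)\in S$ of a polynomial $G\in S[x]$ is the determinant of multiplication by $G$ on this quotient. It commutes with ring homomorphisms applied to the coefficients.

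\begin{fact}[{\cite[Chapter~4, \S2]{CLO05}}]\label{fact:norm}
Over an algebraically closed field, $\Nm(G)=\prod_\xi G(\xi)$. Here $\xi$ runs over the common zeros of the $P_i$, each repeated according to its multiplicity. The multiplicities are positive and sum to $D^n$.
\end{fact}

\begin{fact}[{Noether normalization, see \cite[Chapter~1, \S5]{Sha13}}]\label{fact:noether}
Let $C=K[c_1,\dots,c_r]$ be a domain of dimension at most $e$. For all matrices $\Lambda$ in a nonempty Zariski open subset of $K^{e\times r}$, the ring $C$ is integral over the subalgebra generated by the $e$ entries of $\Lambda c$.
\end{fact}

Indeed, $e$ general linear forms have no common zero at infinity on the corresponding variety, so they define a finite map.

\subsection{Finite field arithmetic in the counting hierarchy}

The counting hierarchy \cite{Wag86} is the union of the classes $\mathsf P,\mathsf{PP},\mathsf{PP}^{\mathsf{PP}},\dots$. The class $\FPCH$ consists of the functions computable in polynomial time with an oracle in $\CH$, and it is closed under composition.

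Given a $\CH$ predicate on strings $v$ of polynomial length, we can count the $v$ that satisfy it in $\FPCH$, by binary search with one more $\mathsf{PP}$ oracle. Hence we can also quantify over $v$, or find the least or greatest such $v$. We can sum nonnegative integers $c_v$ computable in $\FPCH$ by counting the pairs $(v,i)$ with $0\le i<c_v$. We will nest these operations only a constant number of times.

In particular, we can construct a finite field $E$ of any given exponential order $p^e$, by searching for the least monic irreducible polynomial of degree $e$ over $\F_p$. Similar searches find a generator of $E^\times$ and discrete logarithms to that base.

\begin{lemma}\label{lem:ch}
Let $E$ be a finite field of exponential order.
\begin{enumerate}
\item If elements $c_v\in E$, indexed by strings of polynomial length, are computable in $\FPCH$, then so are $\sum_v c_v$ and $\prod_v c_v$.
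\item Let $P\in E[z_1,\dots,z_r]$ have polynomially many variables and degree less than $|E|-1$. If its values on $E^r$ are computable in $\FPCH$, then so are its coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
For the sum, add each coordinate over $\F_p$ as an integer and reduce modulo $p$. For the product, first test whether some $c_v$ is zero. If none is, sum the discrete logarithms and raise the generator to that power.

For the second item, recall that $\sum_{z\in E^\times}z^j$ is $-1$ if $|E|-1$ divides $j$, and is $0$ otherwise. So when all $\alpha_i<|E|-1$, the coefficient of $z^\alpha$ is $(-1)^r\sum_{z\in(E^\times)^r}P(z)z^{-\alpha}$. All other coefficients are zero.
\end{proof}

\section{A criterion for satisfiability}\label{sec:criterion}

In this section, we attach a polynomial $N$ to the system, bound its size, and show that its leading terms determine whether $V$ is empty. The characteristic is arbitrary.

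\subsection{The norm of the perturbed system}

Fix a monic $h\in\Z[X]$ whose degree $D\ge1$ exceeds the degree in $x$ of every $f_j$. Let $a_{ij}$ and $b_i$ be indeterminates, for $0\le i\le n$ and $1\le j\le m$, and put
\[
  \ell_i=b_i+\sum_{j=1}^m a_{ij}f_j(x).
\]
Let $N=\Nm(\ell_0)\in R[a,b]$ be the norm with respect to the system
\begin{equation}\label{eq:system}
  h(x_i)=\ell_i(x)\qquad(1\le i\le n).
\end{equation}
By Fact~\ref{fact:norm}, $N$ vanishes at given values of $a$ and $b$ in $K$ exactly when \eqref{eq:system} has a solution with $\ell_0=0$. Since $N(0,b)=b_0^{D^n}$, the polynomial $N$ is nonzero. Let $N^*$ be the sum of its terms of highest total degree in $a$.

\begin{lemma}\label{lem:size}
The degree of $N$ in $(a,b)$ is at most $M:=(n+1)D^{n+1}$. If $R=\Z[y]$ and $h=X^D$, then $\|N\|\le H^M$, where $H=1+\sum_j\|f_j\|$.
\end{lemma}

\begin{proof}
A column of the multiplication matrix is obtained by reducing some $\ell_0x^\alpha$, which has degree less than $(n+1)D$ in $x$. We reduce in rounds. In each round, every term that is not yet reduced has one factor $x_i^D$ replaced by $x_i^D-h(x_i)+\ell_i$. This lowers its degree in $x$, so fewer than $(n+1)D$ rounds are needed.

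A round raises the degree in $(a,b)$ by at most one. In the integer case with $h=X^D$, it multiplies $\|\cdot\|$ by at most $H$. So the entries of a column have degree at most $(n+1)D$, and their values of $\|\cdot\|$ sum to at most $H^{(n+1)D}$. The determinant has $D^n$ columns, which gives both bounds.
\end{proof}

\subsection{Reading satisfiability from the leading terms}

\begin{proposition}\label{prop:criterion}
The set $V$ is nonempty if and only if $N^*$ involves one of $b_0,\dots,b_n$.
\end{proposition}

\begin{proof}
Suppose that $\xi\in V$, and put $\beta=(0,h(\xi_1),\dots,h(\xi_n))$. For $b=\beta$ and every value of $a$, the point $\xi$ satisfies \eqref{eq:system} and $\ell_0=0$. Thus $N(a,\beta)$ is the zero polynomial in $a$, and so is $N^*(a,\beta)$. Since $N^*\ne0$, it must involve $b$.

Now suppose that $V$ is empty, so that $\sum_j w_jf_j=1$ for some $w_j\in K[x]$. Let $t$ be a new variable, and consider the subring
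\[
  C=K[h(x_1),\dots,h(x_n),\,tf_1,\dots,tf_m]\subseteq K[x,t].
\]
Each $x_i$ is integral over $C$, because $h$ is monic. Hence $t=\sum_j w_j(x)\cdot tf_j$ is integral over $C$.

Apply Fact~\ref{fact:noether} to the listed generators of $C$, with $e=n+1$. Invertible row operations on $\Lambda$ do not change the resulting subalgebra, so we may take the open set to be stable under them. It contains a matrix whose first $n$ columns are independent, and hence one in which these columns form a zero row above an identity matrix. Now vary the other columns. For all $\alpha$ in a nonempty open subset of $K^{(n+1)\times m}$, we find that $t$ is integral over $K[\psi_0,\dots,\psi_n]$, where
\[
  \psi_0=-t\sum_j\alpha_{0j}f_j,\qquad
  \psi_i=h(x_i)-t\sum_j\alpha_{ij}f_j\quad(1\le i\le n).
\]
Fix such an $\alpha$ for which also $N^*(\alpha,b)\neq0$ in $K[b]$. Choose $Q\in K[b,T]$, monic in $T$, with $Q(\psi,t)=0$.

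If $N(\tau\alpha,\beta)=0$ for some $\tau\in K$ and $\beta\in K^{n+1}$, then Fact~\ref{fact:norm} provides a point $\xi$ with $\psi(\xi,\tau)=\beta$. Therefore $Q(\beta,\tau)=0$. By the Nullstellensatz, $N(T\alpha,b)$ divides a power of $Q$ in $K[b,T]$. Its leading coefficient in $T$, which is $N^*(\alpha,b)$, then divides $1$ and so is constant. This holds for a dense set of $\alpha$, so $N^*$ does not involve $b$.
\end{proof}

\section{A product formula in positive characteristic}\label{sec:frobenius}

In this section, $R=\F_p[y]$. Let $q$ be the least power of $p$ greater than $p\cdot2^s$. We apply the construction of Section~\ref{sec:criterion} to $f_1^p,\dots,f_m^p$, which have the same zero set $V$, and to $h=X^q-X$. Thus $D=q$, and \eqref{eq:system} reads $x=\Phi(x)$, where
\[
  \Phi_i(x)=x_i^q-b_i-\sum_j a_{ij}f_j(x)^p .
\]
We write $\Phi^\kappa$ for the $\kappa$-fold iterate of $\Phi$.

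\begin{proposition}\label{prop:product}
For every $\kappa\ge0$, the polynomials $N$ and
\[
  N_\kappa:=\prod_{\omega\in\F_q^n}\ell_0\bigl(\Phi^\kappa(\omega)\bigr)\in\F_q[y,a,b]
\]
have the same terms of degree less than $2^\kappa$ in $(a,b)$.
\end{proposition}

\begin{proof}
Work in the domain $\F_q[y][[a,b]]$, and let $I$ be the ideal generated by $a$ and $b$. For any two points $\xi,\eta$ over this ring,
\[
  \Phi_i(\xi)-\Phi_i(\eta)=(\xi_i-\eta_i)^q-\sum_j a_{ij}\bigl(f_j(\xi)-f_j(\eta)\bigr)^p .
\]
So $\xi\equiv\eta\pmod{I^e}$ implies $\Phi(\xi)\equiv\Phi(\eta)\pmod{I^{2e}}$.

For $\omega\in\F_q^n$ we have $\Phi(\omega)\equiv\omega\pmod I$. By induction, $\Phi^{\kappa+1}(\omega)\equiv\Phi^\kappa(\omega)\pmod{I^{2^\kappa}}$. The iterates therefore converge to a fixed point $\xi_\omega$, with $\xi_\omega\equiv\Phi^\kappa(\omega)\pmod{I^{2^\kappa}}$ for all $\kappa$.

These $q^n$ fixed points are distinct modulo $I$. By Fact~\ref{fact:norm}, they are all the solutions of \eqref{eq:system}, and each has multiplicity one. Hence $N=\prod_\omega\ell_0(\xi_\omega)\equiv N_\kappa\pmod{I^{2^\kappa}}$.
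\end{proof}

\section{Deciding the Nullstellensatz}\label{sec:decide}

We now prove Theorem~\ref{thm:main}. By Section~\ref{sec:conventions}, there are two coefficient rings to consider.

\subsection{Positive characteristic}

\begin{proposition}\label{prop:charp}
Given a prime $p$ in binary and a system over $\F_p[y]$, one can decide in $\CH$ whether $V$ is nonempty.
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{sec:frobenius}, and let $\kappa$ be least with $2^\kappa>M=(n+1)q^{n+1}$. Both $\log q$ and $\kappa$ are polynomial in $s$. By Lemma~\ref{lem:size} and Proposition~\ref{prop:product}, $N$ is the sum of the terms of $N_\kappa$ that have degree at most $M$ in $(a,b)$.

The polynomials $\ell_0$ and $\Phi_i$ have total degree at most $q$ in $(x,y,a,b)$, so $N_\kappa$ has total degree at most $q^{n+\kappa+1}$. Construct a field $E$ of order $q^{n+\kappa+2}$. It contains $\F_q$ as the set of roots of $X^q-X$.

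Given $\omega\in\F_q^n$ and values of $y,a,b$ in $E$, we can evaluate $\ell_0(\Phi^\kappa(\omega))$ in polynomial time: apply $\Phi$ a total of $\kappa$ times, using repeated squaring for the powers. By the two parts of Lemma~\ref{lem:ch}, the values of $N_\kappa$, and then its coefficients, are computable in $\FPCH$. So we can test in $\CH$ whether a given monomial in $(y,a,b)$ occurs in $N$.

By Proposition~\ref{prop:criterion}, $V$ is nonempty exactly when some monomial of $N$ involves $b$ and is not exceeded in $a$-degree by any monomial of $N$. This takes two quantifiers over exponent vectors of polynomial length, so it can be decided in $\CH$.
\end{proof}

\subsection{Characteristic zero}

For a system over $\Z[y]$, let $V_p$ be the zero set of its reduction modulo $p$, taken over the algebraic closure of $\F_p(y)$.

\begin{lemma}\label{lem:primes}
There is an exponential bound $B$, computable in polynomial time, such that for all but at most $B$ primes $p$, the set $V_p$ is empty if and only if $V$ is empty.
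\end{lemma}

\begin{proof}
Form $N\in\Z[y,a,b]$ using $h=X^D$ with $D=2^s+1$. Choose a monomial of $N^*$, taking one that involves $b$ if there is one, and let $c\neq0$ be its coefficient. By Lemma~\ref{lem:size}, $\log_2|c|\le B:=M(2^s+s)$. So at most $B$ primes divide $c$.

Let $p$ be any other prime. The norm attached to the reduced system and the same $h$ is $N\bmod p$. The chosen monomial survives, so the terms of highest degree in $a$ form $N^*\bmod p$, and they involve $b$ if and only if $N^*$ does. Now apply Proposition~\ref{prop:criterion} to both systems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:charp} handles $R=\F_p[y]$, so let $R=\Z[y]$. By Chebyshev's bound, there are more than $2B$ primes below $c_0B^2$, for an absolute constant $c_0$. These primes have polynomial length. By Lemma~\ref{lem:primes}, $V$ is nonempty exactly when $V_p$ is nonempty for a majority of them. Proposition~\ref{prop:charp} decides each instance in one fixed level of $\CH$, so the majority can be computed in $\CH$.
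\end{proof}

\section{Counting solutions}\label{sec:count}

In this section, we prove Theorem~\ref{thm:count}. As in \cite{AGS26}, we form a univariate polynomial whose distinct roots correspond to the points of $V$, and we sort those roots by multiplicity.

Let $y_0$ be a new parameter. The set $V$ is finite exactly when, for each $i$, the system $f_1=\dots=f_m=x_i-y_0=0$ has no solution over $\overline{K(y_0)}$. So by Theorem~\ref{thm:main}, we may assume that $V$ is finite and nonempty.

\subsection{A formula for the number of solutions}

Put $g_i=\sum_j a_{ij}f_j$. From now on, norms are taken with respect to the system
\begin{equation}\label{eq:tsystem}
  h(x_i)=t\,g_i(x)\qquad(1\le i\le n),
\end{equation}
which is \eqref{eq:system} with $b=0$ and $a$ scaled by $t$. Write $\lc_t$ for the leading coefficient in $t$, and $\ord_\varepsilon$ for the lowest exponent of $\varepsilon$. With new indeterminates $u_1,\dots,u_n,T,v,z,\varepsilon$, and for $0\le e\le D^n+1$, define
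\begin{align*}
  \chi(T)&=\lc_v\lc_t\Nm\bigl(T-u\cdot x-v\,g_0(x)\bigr),\\
  O_e&=\ord_\varepsilon\lc_t\Nm\bigl(z\varepsilon^e-\chi(u\cdot x+\varepsilon)\bigr).
\end{align*}

\begin{lemma}\label{lem:count}
If $V$ is finite and nonempty, then $|V|=\sum_{e=1}^{D^n}(2O_e-O_{e-1}-O_{e+1})/e$, and each summand is a nonnegative integer.
\end{lemma}

\begin{proof}
Let $L$ be the algebraic closure of $K(a_{ij}:i\ge1)$. Extend the valuation $-\deg_t$ from $L(t)$ to its algebraic closure $\Omega$; the residue field is $L$. Call a solution $\xi\in\Omega^n$ of \eqref{eq:tsystem} \emph{bounded} if its coordinates have nonnegative valuation, and then write $\bar\xi\in L^n$ for its residue. Since $V$ is finite, it is also the zero set of the $f_j$ in $L^n$. For $\zeta\in V$, let $\mu(\zeta)$ be the number of bounded solutions with residue $\zeta$, counted with multiplicity.

We first show that $\mu(\zeta)\ge1$. At a point outside $V$, the equations $g_1=\dots=g_n=0$ impose $n$ independent linear conditions on the $a_{ij}$. Counting dimensions, these equations have finitely many zeros in $L^n$. By Krull's theorem, the $n$ equations $\sigma h(x_i)=g_i(x)$ in $(x,\sigma)$ vanish on an irreducible curve through $(\zeta,0)$. The curve cannot lie in $\sigma=0$, so its function field is a finite extension of $L(t)$, where $t=1/\sigma$. Take a place centered at $(\zeta,0)$, and embed the function field in $\Omega$ over $L(t)$ so as to induce this place. The image of $x$ is a bounded solution with residue $\zeta$.

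The \emph{initial form} of a nonzero polynomial over $\Omega$ is obtained by dividing by a coefficient of least valuation and taking residues. Up to factors in $L^\times$, it is multiplicative, and it equals $\lc_t$ when the coefficients lie in $L[t]$. By Fact~\ref{fact:norm}, we can therefore compute $\lc_t\Nm$ one solution at a time.

Consider the factor $T-u\cdot\xi-vg_0(\xi)$. If $\xi$ is unbounded, its initial form is free of $T$. Otherwise its initial form is $T-u\cdot\bar\xi-vg_0(\bar\xi)$, whose leading coefficient in $v$ is free of $T$ unless $\bar\xi\in V$. Hence, for some nonzero $c$ free of $T$,
\[
  \chi(T)=c\prod_{\zeta\in V}(T-u\cdot\zeta)^{\mu(\zeta)}.
\]
Next consider the factor $z\varepsilon^e-\chi(u\cdot\xi+\varepsilon)$. If $\xi$ is unbounded, its initial form is free of $\varepsilon$, since $\chi$ has positive degree in $T$. Otherwise its initial form is $z\varepsilon^e-\chi(u\cdot\bar\xi+\varepsilon)$. This has order $\min(e,\mu(\bar\xi))$ in $\varepsilon$ if $\bar\xi\in V$, and order zero if not. Thus
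\[
  O_e=\sum_{\zeta\in V}\mu(\zeta)\min(e,\mu(\zeta)).
\]
It follows that $2O_e-O_{e-1}-O_{e+1}$ is $e$ times the number of $\zeta$ with $\mu(\zeta)=e$.
\end{proof}

\subsection{Evaluating the formula}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $G$ be a polynomial of exponential degree that is free of $t$. The reduction in the proof of Lemma~\ref{lem:size} takes at most $nD+\deg G$ rounds on $Gx^\alpha$. Hence $\Nm(G)$ has exponential degree in all its variables. Over $\Z[y]$ with $h=X^D$, it also shows that $\log\|\Nm(G)\|$ is exponential whenever $\log\|G\|$ is. These bounds apply to the norm defining $\chi$, and then to those defining the $O_e$.

In characteristic $p$, use the $f_j^p$ and $h$ of Section~\ref{sec:frobenius}, and set $b=0$ and scale $a$ by $t$ in $\Phi$. The proof of Proposition~\ref{prop:product} gives
\[
  \Nm(G)\equiv\prod_{\omega\in\F_q^n}G(\Phi^\kappa(\omega))\pmod{t^{2^\kappa}}.
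\]
Choose $\kappa$ so that $2^\kappa$ exceeds the degree bounds above. Then choose a field $E\supseteq\F_q$ of exponential order such that $|E|-1$ exceeds the degrees of the resulting products. By Lemma~\ref{lem:ch}, if $G$ can be evaluated over $E$ in $\FPCH$, then the coefficients of $\Nm(G)$ are in $\FPCH$. Leading coefficients and orders are found by searching over exponent vectors. One application gives the coefficients of $\chi$, and summing its terms gives its values. A second application gives the $O_e$. Lemma~\ref{lem:count} then gives $|V|$ by one more sum.

In characteristic zero, take $h=X^D$ with $D=2^s+1$. The norms defining $\chi$ and the $O_e$ have exponentially many coefficients, each with exponentially many bits. Discard the primes that divide a nonzero one. Discard also the exceptional primes of Lemma~\ref{lem:primes}, both for the input and for the $n$ systems that test finiteness. This removes only exponentially many primes. For every other prime $p$, the set $V_p$ is finite and nonempty, and the numbers $O_e$ are unchanged by reduction. So $|V_p|=|V|$ by Lemma~\ref{lem:count}. We output the value that $|V_p|$ takes for a majority of the primes below a sufficiently large exponential bound.
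\end{proof}

\end{document}
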